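\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{There is a tree-like continuum with a minimal homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a minimal, uniquely ergodic homeomorphism of a nondegenerate tree-like continuum. More generally, every continuum $W$ has the shape of a continuum of dimension at most $\dim W+1$ that admits such a homeomorphism.
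\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of a compact metric space is minimal when all of its orbits are dense. Deciding which spaces carry such dynamics is a long-standing problem, solved only in special classes (see \cite{DSS,KST} for references). The most familiar obstructions come from fixed point theory. For example, the Lefschetz theorem excludes every nondegenerate compact absolute retract. It is natural to ask how much of this obstruction survives for continua that are only approximated by contractible polyhedra. In dimension one these are the tree-like continua.

Large classes of tree-like continua are ruled out at once. Arc-like continua have the fixed point property \cite{Hamilton}, and so do hereditarily decomposable tree-like continua \cite{Manka}. Whether all tree-like continua have it was a well-known question (see \cite{Bing}) until Bellamy \cite{Bellamy} found a counterexample. Minc \cite{Minc} went further and produced a tree-like continuum with a homeomorphism that has no periodic points. This does not decide whether a tree-like continuum can be minimal, because the minimal subsets of such a system need not be connected. To the best of our knowledge, that question has remained open.

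In higher dimensions more is known. Deeley, Putnam and Strung \cite{DPS1} constructed minimal homeomorphisms of continua with the cohomology of a point, and used them to give a dynamical presentation of the Jiang--Su algebra. Their spaces come from spheres of odd dimension $d\geq3$ and have dimension $d-1$ or $d$, so at least two. In \cite{DPS2} they realized the cohomology and $K$-theory of every finite connected CW complex, by skew products whose fibres are Hilbert cube manifolds. This leaves two problems: whether a minimal continuum of trivial shape can be one-dimensional (equivalently, tree-like \cite{CC}), and whether minimality puts any restriction at all on the shape of a continuum. We settle both.

\begin{thm}\label{thm:tree}
There is a nondegenerate tree-like continuum that admits a minimal and uniquely ergodic homeomorphism.
\end{thm}

\begin{thm}\label{thm:shape}
For every continuum $W$ there is a nondegenerate continuum $X$ of the same shape as $W$, with $\dim X\leq\dim W+1$, that admits a minimal and uniquely ergodic homeomorphism.
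\end{thm}

As a consequence, we determine all possible \v{C}ech cohomology groups of minimal continua (Corollary~\ref{cor:cohomology}).

One step of the construction resembles an idea of Karasov\'a, Kowalewski and Oprocha \cite{KKO}. They build a mixing selfmap of a Peano continuum, by consecutive approximations, as the composition of a function into $[0,1]$ and a space-filling path. Such a composition always has a fixed point, so it cannot be used globally here. We compose a cutoff function with a path over the base of each column of a Rokhlin tower, and the path fills a Peano continuum made of orbit segments. To supply enough segments, we first enlarge Minc's system by orbits with one jump. The jumps are restricted so that the enlarged space is still tree-like.

Several other ingredients are classical. Small boundaries go back to Kulesza \cite{Kulesza} and Lindenstrauss \cite{Lin}, the marker argument to Krieger \cite{Krieger}, and copying one good orbit into all columns to the Jewett--Krieger theorem \cite{Jewett}. Passing to a limit of differently placed copies of one system is in the spirit of \cite{AK,FH}, and, for subsystems of the Hilbert cube shift, of \cite{Hochman}. Minc's theorem is used as a black box. Our continua are limits, and we have no explicit description of them.

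\section{Preliminaries}

All maps are continuous, and all measures are Borel probability measures. A \textit{continuum} is a nonempty compact connected metric space, and a \textit{Peano continuum} is a locally connected one. The open $\eps$-neighborhood of a set $A$ is denoted by $\Nb(A,\eps)$. Intervals of indices, such as $[p,q]$, consist of integers.

\subsection{Dynamical systems}
Let $Q=[0,1]^{\N}$, with the metric given by the norm $\|p\|=\sup_i2^{-i}|p_i|$. Let
\[
K=Q\times[-1,1]\times Q
\]
carry the maximum of the three norms. Truncating each real coordinate defines a $1$-Lipschitz retraction $\rho$ of the ambient normed space onto $K$. We work in $\Sigma=K^{\Z}$, with the shift $(\sigma x)_n=x_{n+1}$ and the metric $d(x,y)=\max_n2^{-|n|}\|x_n-y_n\|$. The space $\Sigma$ has diameter $2$, its balls are convex, and
\begin{equation}\label{eq:window}
d(x,y)<\eps\quad\text{if }2^{-m}<\eps\text{ and }\|x_n-y_n\|<\eps\text{ for all }|n|\leq m.
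\end{equation}

A set $A$ is \textit{invariant} if $\sigma(A)=A$. A map from a closed invariant set $A$ into $\Sigma$ is \textit{equivariant} if it commutes with $\sigma$. Such maps are exactly those of the form $x\mapsto(u(\sigma^nx))_{n\in\Z}$ with $u\colon A\to K$. By the Tietze theorem, each of them extends to an equivariant map $\Sigma\to\Sigma$. Each is also a uniform limit of equivariant embeddings: replace a far tail of the coordinates of $u$ by an embedding of $A$ into $Q$.

Measures on $\Sigma$ are compared by the Kantorovich metric
\[
d^*(\mu,\nu)=\sup\Big\{\Big|\int\phi\,d\mu-\int\phi\,d\nu\Big|:\ \phi\text{ is $1$-Lipschitz}\Big\}.
\]
It is convex, bounded by $2$, and induces the weak$^*$ topology.

\begin{defn}
Let $A\subset\Sigma$ be a closed set that contains a nonempty closed invariant set. We denote by $\omega(A)$ the supremum of the Hausdorff distances between nonempty closed invariant subsets of $A$ and of the $d^*$-distances between invariant measures carried by $A$.
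\end{defn}

The function $\omega$ is monotone. A closed invariant set $X$ is minimal and uniquely ergodic if and only if $\omega(X)=0$.

\begin{lem}\label{lem:omega}
Let $\eps>0$.
\begin{enumerate}
\item If $\omega(A)<\eps$, then $\omega(\cl V)<\eps$ for some neighborhood $V$ of $A$.
\item For every equivariant $\Psi\colon\Sigma\to\Sigma$ there is $\delta>0$ such that $\omega(\Psi(A))<\eps$ whenever $A$ is closed and invariant and $\omega(A)<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider closed neighborhoods shrinking to $A$. Any limit of closed invariant sets contained in them is a closed invariant subset of $A$, and any limit of invariant measures carried by them is an invariant measure carried by $A$. Since the hyperspace and the space of measures are compact, (1) follows. For (2), the closed invariant subsets and the invariant measures of $\Psi(A)$ are images of those of $A$, and $\Psi$ acts uniformly continuously on closed sets and on measures.
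\end{proof}

\subsection{Continua and shape}
An \textit{$\eps$-map} is a map whose fibres have diameter less than $\eps$. A continuum is \textit{tree-like} if, for every $\eps>0$, it admits an $\eps$-map into a finite tree. A compactum has dimension at most $n$ if and only if, for every $\eps>0$, it admits an $\eps$-map into a polyhedron of dimension at most $n$. Our starting point is the main result of \cite{Minc}.

\begin{thm}[Minc]\label{thm:minc}
There is a tree-like continuum $Z$ with a homeomorphism $T\colon Z\to Z$ that has no periodic points.
\end{thm}

The interval enters through the following form of the Hahn--Mazurkiewicz theorem.

\begin{lem}\label{lem:path}
Let $A$ be a continuum in a compact convex subset $C$ of a normed space, let $a,b\in A$ and let $\eps>0$. There is a map $g\colon[0,1]\to C$ with $g(0)=a$, $g(1)=b$ and $A\subset g([0,1])\subset\Nb(A,\eps)$.
\end{lem}

\begin{proof}
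Cover $A$ by finitely many closed balls of $C$ with radius $\eps/2$ and centres in $A$. Their union is a connected finite union of compact convex sets, hence a Peano continuum. By \cite[Theorem 8.19]{Nadler} it is the image of a path with any prescribed endpoints.
\end{proof}

We write $[X,P]$ for the set of homotopy classes of maps $X\to P$. Two compacta $X$ and $M$ have the same \textit{shape} if there are bijections $[X,P]\to[M,P]$, one for each absolute neighborhood retract (ANR) $P$, that commute with composition with maps $P\to P'$. Shape determines \v{C}ech cohomology and $K$-theory. A tree-like continuum has the shape of a point, so multiplying a compactum by it does not change the shape. See \cite{MS} for these facts.

\begin{rem}\label{rem:extend}
Let $A\subset\Sigma$ be closed and let $P$ be an ANR, for instance a polyhedron or an open subset of $\Sigma$. Every map $A\to P$ extends to a neighborhood of $A$. Two maps into $P$ that are defined near $A$ and homotopic on $A$ are homotopic on some neighborhood of $A$. By compactness, an extension of an $\eps$-map on $A$ is an $\eps$-map on a small enough neighborhood.
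\end{rem}

\section{Orbits with one jump}

From now on $(Z,T)$ is the system of Theorem~\ref{thm:minc} and $W$ is an arbitrary continuum. We regard $Z$ and $W$ as subsets of $Q$ and put $R=T\times\mathrm{id}_W$. Call a closed subset of $Z\times W$ \textit{null} if it has measure zero for every $R$-invariant measure. The sets with null boundary form an $R$-invariant algebra $\A$.

\begin{lem}\label{lem:small}
The space $Z\times W$ has finite partitions into arbitrarily small members of $\A$. Moreover, for every null set $B$ and every $\eps>0$ there is an open set $O\supset B$ such that $\mu(O)<\eps$ for all invariant measures $\mu$.
\end{lem}

\begin{proof}
Fix $0<i<j$ and a closed set $A\subset Z$ such that $A$, $T^iA$, $T^jA$ are pairwise disjoint. Consider the functions $\theta\in C(Z,\R)$ for which the map
\[
(\theta\circ T^i-\theta,\ \theta\circ T^j-\theta)\colon A\to\R^2
\]
omits the origin. They form an open set. This set is dense: since $\dim A\leq1$, every map $A\to\R^2$ is approximated by maps omitting the origin \cite[Theorem VI.1]{HW}, and by the Tietze theorem such a change is achieved by a small change of $\theta$ near $T^iA\cup T^jA$. As $T$ has no periodic points, for each pair $i<j$ finitely many such sets $A$ cover $Z$. By the Baire theorem, the functions $\theta$ that take no value three times along an orbit are dense.

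Given $(z_0,w_0)\in Z\times W$ and $r>0$, choose such a function $\theta$ at distance less than $1/2$ from $z\mapsto1-\|z-z_0\|/r$. The open set
\[
\{(z,w):\ \theta(z)>\|w-w_0\|/r\}
\]
contains $(z_0,w_0)$ and lies within $3r/2$ of it. Each $R$-orbit meets its boundary at most twice, so the boundary is null. Compactness now gives the partitions.

If the last assertion failed, there would be invariant measures $\mu_i$ with $\mu_i(\Nb(B,1/i))\geq\eps$. Any limit point $\mu$ of them would be invariant and satisfy $\mu(B)\geq\eps$.
\end{proof}

\begin{lem}\label{lem:towers}
For all $\delta>0$ and $H\in\N$ there are finitely many nonempty closed sets $C_k\subset Z\times W$ and integers $h_k\geq H$ with the following properties. The sets $R^nC_k$, taken over all $k$ and $0\leq n<h_k$, are pairwise disjoint and have diameter less than $\delta$. Their union has measure greater than $1-\delta$ for every invariant measure.
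\end{lem}

\begin{proof}
Take a partition $P_1,\dots,P_q\in\A$ so fine that $P_i\cap R^nP_i=\emptyset$ for $0<n<H$. Put
\[
F_0=\emptyset,\qquad F_i=F_{i-1}\cup\Big(P_i\setminus\bigcup_{|n|<H}R^nF_{i-1}\Big),\qquad F=F_q.
\]
Then $F\in\A$, the set $F$ misses $R^nF$ for $0<n<H$, and the sets $R^nF$ with $|n|<H$ cover $Z\times W$. So all return times to $F$ lie in $[H,2H)$. Partition $F$ into finitely many sets $D_k\in\A$ on which the return time is a constant $h_k$ and whose first $2H$ iterates have diameter less than $\delta$. The sets $R^nD_k$, $0\leq n<h_k$, partition $Z\times W$.

Choose an open set $O\supset\bigcup_k\partial D_k$ with $\mu(O)<\delta/(2H)$ for every invariant $\mu$. The sets $C_k=D_k\setminus O$ are closed, and we discard the empty ones. The points left uncovered lie in $\bigcup_{0\leq n<2H}R^nO$.
\end{proof}

\begin{lem}\label{lem:S}
There is a closed zero-dimensional set $S\subset Z$ that meets every nonempty closed $T$-invariant set.
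\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:small} with a point in place of $W$. For $j\in\N$, let $B_j$ be the union of the boundaries in a finite partition of $Z$ into sets of diameter less than $1/j$ with null boundaries. Choose an open set $O_j\supset B_j$ with $\mu(O_j)<2^{-j-1}$ for all invariant $\mu$, and put $S=Z\setminus\bigcup_jO_j$. For each $j$, the set $S$ is covered by disjoint open sets of diameter less than $1/j$, so it is zero-dimensional. Also $\mu(S)\geq1/2$ for every invariant $\mu$, and every nonempty closed invariant set carries such a measure.
\end{proof}

Fix this set $S$ and put $S_L=\{z\in Z:\dist(z,S)\leq1/L\}$. We write the coordinates of $x\in\Sigma$ as $x_n=(z_n,t_n,w_n)$.

\begin{defn}
For $L\in\N$, let $M_L$ be the set of all $x\in\Sigma$ such that, for every $n\in\Z$:
\begin{itemize}
\item[(M1)] $z_n\in Z$ and $|t_n|=\|Tz_n-z_{n+1}\|$,
\item[(M2)] $t_nt_{n'}=0$ whenever $0<|n-n'|\leq L$,
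\item[(M3)] if $t_n>0$ then $z_n\in S_L$, and if $t_n<0$ then $z_{n+1}\in S_L$,
\item[(M4)] $\dist(w_n,W)\leq1/L$ and $\|w_{n+1}-w_n\|\leq1/L$.
\end{itemize}
We say that $x$ has a positive or negative \textit{jump} at $n$ if $t_n>0$ or $t_n<0$, respectively. Put $M=\bigcap_LM_L$.
\end{defn}

The sets $M_L$ are closed and invariant, and they decrease with $L$. In an element of $M$, the sequence $(w_n)$ is a constant point of $W$, and $(z_n)$ is an orbit of $T$ except for at most one jump. A positive jump starts in $S$, and a negative jump lands in $S$. Thus $M$ is homeomorphic to $Y\times W$, where $Y$ is the space of the corresponding sequences $(z_n,t_n)_{n\in\Z}$.

The elements of $M$ without jumps form a subsystem $M_*$, which we identify with $(Z\times W,R)$. The sets $\{x\in M:t_n\neq0\}$ are pairwise disjoint shifts of one another. Hence every invariant measure on $M$ is carried by $M_*$, and $M$ contains no periodic points.

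We next show that $Y$ is tree-like. This is where the two restrictions on jumps are needed: $S$ is zero-dimensional, and the sign of $t_n$ keeps the two kinds of jumps apart.

\begin{lem}\label{lem:wedge}
Let a compact metric space $A$ be the union of a tree-like continuum $B$ and a copy $E$ of $S\times Z$, with $B\cap E=\{(s,s):s\in S\}$. Then $A$ is a tree-like continuum.
\end{lem}

\begin{proof}
Each set $\{s\}\times Z$ meets $B$, so $A$ is connected. Fix $\eps>0$. Choose $\delta>0$ such that any product $S'\times Z'\subset E$ of two sets of diameter less than $\delta$ has diameter less than $\eps$ in $A$. Take an $\eps$-map $f\colon B\to G$ and a $\delta$-map $g\colon Z\to G'$ into trees.

We may assume that $f(B\cap E)$ and $g(S)$ are finite. Indeed, a map on a zero-dimensional compactum is a uniform limit of maps with finite image. A small change on a closed subset extends to a small global change, because a tree is a retract of the plane. Finally, a small change of an $\eps$-map is an $\eps$-map.

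Partition $S$ into finitely many nonempty clopen sets $S^i$ of diameter less than $\delta$, on which $f(s,s)=a_i$ and $g(s)=b_i$ are constant. For each $i$, attach a copy of $G'$ to $G$ by identifying $b_i$ with $a_i$. The result is a tree. Map $A$ into it by $f$ on $B$, and by sending $(s,z)\in S^i\times Z$ to $g(z)$ in the $i$-th copy. The fibre over a point outside $G$ has the form $S^i\times g^{-1}(b)$. The fibre over $a\in G$ is the union of $f^{-1}(a)$ and of the sets $S^i\times g^{-1}(b_i)$ with $a_i=a$, each of which meets $f^{-1}(a)$. So we have a $3\eps$-map.
\end{proof}

\begin{lem}\label{lem:Y}
The space $Y$ is a tree-like continuum. Consequently, $M$ is a continuum of the same shape as $W$, and $\dim M\leq\dim W+1$.
\end{lem}

\begin{proof}
Let $Y_*\cong Z$ consist of the elements of $Y$ without jumps. For $n\in\Z$ put
\begin{align*}
E_n^+&=\{y\in Y:\ t_j=0\text{ for }j\neq n,\ t_n\geq0,\ z_n\in S\},\\
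E_n^-&=\{y\in Y:\ t_j=0\text{ for }j\neq n,\ t_n\leq0,\ z_{n+1}\in S\}.
\end{align*}
The maps $y\mapsto(z_n,T^{-1}z_{n+1})$ and $y\mapsto(z_{n+1},Tz_n)$ are homeomorphisms of $E_n^+$ and $E_n^-$, respectively, onto $S\times Z$. In both cases the points $(s,s)$ correspond exactly to the elements that lie in $Y_*$. Every element of $Y\setminus Y_*$ belongs to exactly one of the sets $E_n^{\pm}$. Applying Lemma~\ref{lem:wedge} finitely many times, we see that
\[
Y^{(m)}=Y_*\cup\bigcup_{|n|\leq m}(E_n^+\cup E_n^-)
\]
is a tree-like continuum. So the compact space $Y=\bigcup_mY^{(m)}$ is connected.

Send $y\in Y$ to the unique element of $Y^{(m)}$ with the same $z_{-m},\dots,z_{m+1}$ and the same $t_{-m},\dots,t_m$. This map is continuous, and its fibres have diameter at most $2^{-m}$. Composing it with maps of $Y^{(m)}$ into trees that have sufficiently small fibres, we obtain $\eps$-maps of $Y$ into trees for every $\eps>0$.
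\end{proof}

We say that $x\in M_L$ is \textit{plain} on an interval $J$ if it has no jump in $J$ and $w_n$ is one and the same point of $W$ for all $n\in J$. The next lemma shows that a plain stretch can be deformed into any orbit segment of $M$, at a cost independent of the length of the segment.

\begin{lem}\label{lem:insert}
For every $L\in\N$ there is $N\in\N$ with the following property. Let $p\leq q$, let $x\in M_L$ be plain on $J=[p-N,q+N]$, and let $y\in M$. Then there is a continuum $\Gamma\subset M_L$ such that $x\in\Gamma$, all elements of $\Gamma$ agree with $x$ outside $J$, and some element of $\Gamma$ agrees with $y$ on $[p,q]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:path} there is a map $g\colon[0,1]\to Q$ with $W\subset g([0,1])\subset\Nb(W,1/L)$. Every forward $T$-orbit accumulates on $S$ by Lemma~\ref{lem:S}, so it enters the interior of $S_L$. By compactness we can choose $\ell>L$ such that any $\ell$ consecutive points of a $T$-orbit include a point of $S_L$. We also require that $\|g(s)-g(s')\|\leq1/L$ whenever $|s-s'|\leq1/\ell$. Put $N=6\ell$ and write $y_n=(z_n',t_n',w')$.

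Suppose that an element of $M_L$ has no jump in $[a-L,b+L]$, where $b-a>L$, and that $z_a,z_{b+1}\in S_L$. For $v\in Z$, replace $z_n$ by $T^nv$ for $a<n\leq b$, and put
\[
t_a=\|Tz_a-T^{a+1}v\|,\qquad t_b=-\|T^{b+1}v-z_{b+1}\|.
\]
We call this \textit{splicing $v$ into $[a,b]$}. The result satisfies (M1)--(M4), differs from the given element only on $[a,b]$, and depends continuously on $v$. For $v=T^{-a}z_a$ nothing is changed. Since $Z$ is a continuum, the results for all $v$ form a continuum in $M_L$ that contains the given element.

Choose $a\in[p-5\ell,p-4\ell)$ and $b\in(q+4\ell,q+5\ell]$ such that the coordinates $z_a$ and $z_{b+1}$ of $x$ lie in $S_L$. We distinguish three cases.
\begin{itemize}
\item If $y$ has no jump in $[p,q]$, splice $v=T^{-p}z_p'$ into $[a,b]$.
\item If $y$ has a positive jump at $k\in[p,q]$, first splice $v=T^{-k}z_k'$ into $[a,b]$. The result has no jump in $[p-4\ell,q+4\ell]$, and its coordinate $z_k=z_k'$ lies in $S$. Choose $b'\in(q+\ell,q+2\ell]$ with $T^{b'+1}v\in S_L$, and splice $T^{-k-1}z'_{k+1}$ into $[k,b']$.
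\item If $y$ has a negative jump at $k\in[p,q]$, first splice $v=T^{-k-1}z'_{k+1}$ into $[a,b]$. Now $z_{k+1}=z'_{k+1}\in S$. Choose $a'\in[p-2\ell,p-\ell)$ with $T^{a'}v\in S_L$, and splice $T^{-k}z_k'$ into $[a',k]$.
\end{itemize}
In each case we reach an element with $(z_n,t_n)=(z_n',t_n')$ for all $n\in[p,q]$.

It remains to change the last coordinates. Let $g(\alpha)$ be the constant value of $w_n$ on $J$, and let $g(\beta)=w'$. Put $\lambda_n=\max\{0,1-\dist(n,[p,q])/\ell\}$. For $s\in[0,1]$ and $n\in J$, replace $w_n$ by
\[
g\big(\alpha+s\lambda_n(\beta-\alpha)\big).
\]
This is a path in $M_L$, by the choice of $\ell$. It starts at the element just obtained and ends at one that agrees with $y$ on $[p,q]$. The union of this path with the one or two continua used in splicing is the required $\Gamma$.
\end{proof}

\section{Proof of Theorems~\ref{thm:tree} and~\ref{thm:shape}}

The continuum $X$ will be a limit of copies of $M$, each placed in a small neighborhood of the preceding one. The next lemma provides one step. Its map differs from the inclusion by compositions $\gamma_k\circ\chi_k$, where $\chi_k$ takes values in $[0,1]$ and $\gamma_k$ is a path.

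\begin{lem}\label{lem:main}
For every $\eps>0$ there is a homotopy of equivariant maps $\Phi_s\colon M\to\Nb(M,\eps)$, $s\in[0,1]$, such that $\Phi_0$ is the inclusion and $\omega(\Phi_1(M))<\eps$.
\end{lem}

\begin{proof}
Let $0<\delta<\min\{1,\eps/10\}$. We fix the following objects, in this order:
\begin{itemize}
\item $m\in\N$ with $2^{-m}<\delta$, and $L\in\N$ with $M_L\subset\Nb(M,\delta)$;
\item the number $N$ that Lemma~\ref{lem:insert} assigns to $L$;
\item points $y^1,\dots,y^r\in M$ whose open $\delta$-balls cover $M$;
\item an ergodic measure $\mu_0$ on $M$ and a point $\zeta\in M$ generic for it.
\end{itemize}
Put $b=2(m+N)+1$ and $c=rb+2N+6m$. For $x\in\Sigma$, let $e_h(x)$ be the uniform measure on the orbit segment $x,\sigma x,\dots,\sigma^{h-1}x$. Choose $H>2c/\delta$ so large that $d^*(e_h(\zeta),\mu_0)<\delta$ for all $h\geq H$. Apply Lemma~\ref{lem:towers} to $M_*$, with the metric $d$, to obtain sets $C_k\subset M_*$ and heights $h_k\geq H$. Pick $x^k\in C_k$ and put $I_k=[2m,h_k-2m)$.

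We first construct the paths. Divide $I_k$ into $r$ consecutive intervals of length $b$, with midpoints $n_1,\dots,n_r$, followed by one remaining interval. The point $x^k$ is plain on all of $\Z$. Apply Lemma~\ref{lem:insert} on these $r+1$ disjoint intervals, one after another. We obtain a continuum $\Gamma_k\subset M_L$ that contains $x^k$ and whose elements agree with $x^k$ outside $I_k$, together with a point $\xi^k\in\Gamma_k$ such that:
\begin{itemize}
\item[(a)] $\xi^k$ agrees with $\sigma^{-n_i}y^i$ on $[n_i-m,n_i+m]$ for $1\leq i\leq r$;
\item[(b)] $\xi^k$ agrees with $\zeta$ on $[2m+rb+N,\ h_k-2m-N-1]$.
\end{itemize}
Apply Lemma~\ref{lem:path} to the projection of $\Gamma_k$ to $K^{I_k}$, with the maximum norm, and fill in the other coordinates by those of $x^k$. This gives a path $\gamma_k\colon[0,1]\to\Sigma$ from $x^k$ to $\xi^k$. Each of its points agrees with $x^k$ outside $I_k$, and differs from some element of $\Gamma_k$ by less than $\delta$ in every coordinate.

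Next we construct the functions. Choose open sets $U_k\supset C_k$ in $M$ such that all the sets $\sigma^nU_k$, $0\leq n<h_k$, are pairwise disjoint, and
\[
\|y_n-x^k_n\|<\delta\qquad\text{for }y\in U_k,\ 0\leq n<h_k.
\]
Let $\chi_k\colon M\to[0,1]$ be equal to $1$ on $C_k$ and have compact support in $U_k$. Define $u_s\colon M\to K$ by
\[
u_s(\sigma^ny)=\rho\Big(y_n+\gamma_k\big(s\chi_k(y)\big)_n-x^k_n\Big)\qquad\text{for }y\in U_k,\ 0\leq n<h_k,
\]
and by $u_s(y)=y_0$ at all other points $y$. The displayed formula gives $y_n$ whenever $s\chi_k(y)=0$ or $n\notin I_k$. In particular, $u_s(y)$ is jointly continuous in $(s,y)$. Put $\Phi_s(y)=(u_s(\sigma^ny))_{n\in\Z}$. These maps are equivariant, $\Phi_0$ is the inclusion, and, since $\rho$ is $1$-Lipschitz,
\begin{equation}\label{eq:close}
\big\|\Phi_s(y)_n-\gamma_k\big(s\chi_k(y)\big)_n\big\|<\delta\qquad\text{for }y\in U_k,\ 0\leq n<h_k.
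\end{equation}

We claim that $\Phi_s(M)\subset\Nb(M,3\delta)$. Let $y\in M$. If $\Phi_s(y)$ agrees with $y$ on $[-m,m]$, then $d(\Phi_s(y),y)<\delta$ by \eqref{eq:window}. Otherwise, for some $|j|\leq m$, the point $\sigma^jy$ lies in $\sigma^nU_k$ with $n\in I_k$. Then $y=\sigma^{n'}y'$ with $y'\in U_k$ and $n'=n-j$, and $[n'-m,n'+m]\subset[0,h_k)$. By \eqref{eq:close}, the choice of $\gamma_k$ and \eqref{eq:window}, the point $\Phi_s(y)$ is at distance less than $2\delta$ from $\sigma^{n'}\Gamma_k\subset M_L$. The claim follows from the choice of $L$.

For $y\in C_k$ we have $\gamma_k(\chi_k(y))=\xi^k$. So \eqref{eq:close}, (a) and (b) give
\begin{align}
d(\sigma^{n_i}\Phi_1(y),y^i)&<\delta\quad\text{for }1\leq i\leq r,\label{eq:visit}\\
d(\sigma^n\Phi_1(y),\sigma^n\zeta)&<\delta\quad\text{for all but at most $c$ values of }n\in[0,h_k).\label{eq:follow}
\end{align}

Let $A\subset\Phi_1(M)$ be nonempty, closed and invariant. The set $\Phi_1^{-1}(A)$ carries an invariant measure. This measure is carried by $M_*$, so it gives positive mass to some $C_k$. Hence $A$ contains $\Phi_1(y)$ for some $y\in C_k$, and \eqref{eq:visit} yields $M\subset\Nb(A,2\delta)$. Together with the claim, this shows that the Hausdorff distance between $A$ and $M$ is at most $3\delta$.

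Finally, every invariant measure $\nu$ on $\Phi_1(M)$ is the image of an invariant measure $\mu$ on $M$. Therefore
\[
\nu=\sum_kh_k\int_{C_k}e_{h_k}(\Phi_1(y))\,d\mu(y)+\tau\nu',
\]
where $\tau=1-\sum_kh_k\mu(C_k)<\delta$ and $\nu'$ is some measure. For $y\in C_k$, \eqref{eq:follow} gives
\[
d^*\big(e_{h_k}(\Phi_1(y)),\mu_0\big)\leq\delta+\frac{2c}{H}+d^*(e_{h_k}(\zeta),\mu_0)<3\delta.
\]
By convexity, $d^*(\nu,\mu_0)\leq5\delta$. We conclude that $\omega(\Phi_1(M))\leq10\delta<\eps$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tree} and~\ref{thm:shape}]
For Theorem~\ref{thm:tree}, let $W$ be a point, so that $M\cong Y$ is tree-like. For each $j\geq0$ we will construct:
\begin{itemize}
\item an equivariant map $\Psi_j\colon\Sigma\to\Sigma$ that is injective on $M$,
\item a map $\Theta_j\colon\Sigma\to\Sigma$ such that $\Theta_j\circ\Psi_j$ is the identity on $M$,
\item an open neighborhood $V_j$ of $X_j:=\Psi_j(M)$ in $\Sigma$.
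\end{itemize}
We start with $\Psi_0=\Theta_0=\mathrm{id}$ and a neighborhood $V_0$ of $M$ that contains no fixed point of $\sigma$. For $j\geq1$ we require:
\begin{enumerate}
\item\label{c1} $\Psi_j|_M$ and $\Psi_{j-1}|_M$ are homotopic as maps into $V_{j-1}$;
\item\label{c2} $\cl{V_j}\subset V_{j-1}$ and $V_j\subset\Nb(X_j,1/j)$;
\item\label{c3} $\omega(\cl{V_j})<1/j$;
\item\label{c4} if $\dim W<\infty$, then $V_j$ admits a $1/j$-map into a polyhedron of dimension at most $\dim W+1$, which is a tree when $W$ is a point;
\item\label{c5} $\Theta_j(V_j)\subset\Nb(M,1/j)$;
\item\label{c6} for each $i<j$, the map $\Psi_i\circ\Theta_j|_{V_j}$ is homotopic to the inclusion, as a map into $V_i$.
\end{enumerate}

Suppose that the construction is complete up to $j-1$. Apply Lemma~\ref{lem:main} with $\eps$ so small that $\Psi_{j-1}(\Nb(M,\eps))\subset V_{j-1}$ and, by Lemma~\ref{lem:omega}(2),
\[
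\omega\big(\Psi_{j-1}(\Phi_1(M))\big)<1/j.
\]
The maps $\Psi_{j-1}\circ\Phi_s$ form a homotopy in $V_{j-1}$ that starts at $\Psi_{j-1}|_M$. Approximate $\Psi_{j-1}\circ\Phi_1$ by an equivariant embedding of $M$, and extend this embedding to an equivariant map $\Psi_j\colon\Sigma\to\Sigma$. If the approximation is close enough, then the straight-line homotopy stays in $V_{j-1}$, which gives \eqref{c1}, and $\omega(X_j)<1/j$ by Lemma~\ref{lem:omega}(1). Let $\Theta_j$ be any extension of $(\Psi_j|_M)^{-1}$ to $\Sigma$.

Conditions \eqref{c2}--\eqref{c6} hold with $X_j$ in place of $V_j$. For \eqref{c4} this is Lemma~\ref{lem:Y}. For \eqref{c6} it follows because $\Psi_i|_M$ and $\Psi_j|_M$ are homotopic in $V_i$, by \eqref{c1} and \eqref{c2}. By Lemma~\ref{lem:omega}(1) and Remark~\ref{rem:extend}, they hold for every sufficiently small neighborhood $V_j$ of $X_j$. This completes the induction.

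Put $X=\bigcap_jV_j=\bigcap_j\cl{V_j}$. The sets $V_j$ form a base of neighborhoods of $X$. Since $X_j\subset V_j$ and $X\subset\Nb(X_j,1/j)$, the invariant continua $X_j$ converge to $X$ in the Hausdorff metric. Hence $X$ is an invariant continuum. It is nondegenerate, because $V_0$ contains no fixed point. By \eqref{c3} we have $\omega(X)=0$, so the homeomorphism $\sigma|_X$ is minimal and uniquely ergodic. By \eqref{c4}, $\dim X\leq\dim W+1$, and $X$ is tree-like when $W$ is a point. This proves Theorem~\ref{thm:tree}.

In view of Lemma~\ref{lem:Y}, it remains to show that $X$ and $M$ have the same shape. Let $P$ be an ANR. A map $X\to P$ has an extension $f$ to some $V_i$. By \eqref{c1} and \eqref{c2}, the homotopy class of $f\circ\Psi_j|_M$ is the same for all $j\geq i$. By Remark~\ref{rem:extend}, it depends only on the homotopy class of the original map. This defines a function $[X,P]\to[M,P]$, which commutes with composition with maps $P\to P'$.

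This function is onto. Indeed, a map $M\to P$ has an extension $g$ to some $\Nb(M,1/j)$. By \eqref{c5}, $f=g\circ\Theta_j$ is defined on $V_j$, and $f\circ\Psi_j=g$ on $M$.

To see that it is one-to-one, let $f,f'\colon V_i\to P$ be such that $f\circ\Psi_i$ and $f'\circ\Psi_i$ are homotopic on $M$. For some $j>i$, these two maps are defined and homotopic on $\Nb(M,1/j)$. By \eqref{c5} and \eqref{c6}, on $V_j$ we have
\[
f\simeq f\circ\Psi_i\circ\Theta_j\simeq f'\circ\Psi_i\circ\Theta_j\simeq f'.
\]
So $f|_X\simeq f'|_X$, and Theorem~\ref{thm:shape} is proved.
\end{proof}

\section{Final remark on cohomology}

Theorem~\ref{thm:shape} reduces realization problems for shape invariants of minimal continua to the same problems for arbitrary continua. For integral \v{C}ech cohomology the answer is as follows.

\begin{cor}\label{cor:cohomology}
Let $G_1,G_2,\dots$ be abelian groups. There is a continuum $X$ with a minimal homeomorphism and with $\check H^n(X)\cong G_n$ for all $n\geq1$ if and only if every $G_n$ is countable and $G_1$ is torsion-free. The homeomorphism can be chosen uniquely ergodic. If only finitely many $G_n$ are nonzero, then $X$ can also be chosen finite-dimensional.
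\end{cor}

\begin{proof}
The conditions hold for every continuum, since it is the limit of an inverse sequence of finite polyhedra. For the converse, it suffices by Theorem~\ref{thm:shape} to realize the groups by some continuum $W$. We recall the standard construction.

The group $G_1$ is an increasing union of finitely generated free abelian groups. Realize the inclusions by maps between finite wedges of circles, and let $W_1$ be the inverse limit.

For $n\geq2$, let $E$ be the wedge of a sequence of $(n-1)$-spheres whose diameters tend to zero. Its only nonzero reduced cohomology group is $\check H^{n-1}(E)=\bigoplus_i\Z e_i$. Choose an injective endomorphism $e_i\mapsto\sum_ja_{ij}e_j$ of this group with cokernel $G_n$. It is induced by a map $E\to E$ that wraps the $j$-th sphere $a_{ij}$ times around the $i$-th one, for all $i$. This map is continuous because, for each $i$, only finitely many $a_{ij}$ are nonzero. Let $W_n$ be its mapping cone.

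For every $n\geq1$, the continuum $W_n$ has dimension at most $n$, and its reduced cohomology is $G_n$, concentrated in degree $n$. Let $W$ be a wedge of those $W_n$ for which $G_n\neq0$, with diameters tending to zero (a point if there are none). By the continuity of \v{C}ech cohomology, $W$ has the required groups.
\end{proof}

\begin{rem}
Every minimal homeomorphism $h$ of a tree-like continuum $X$ is topologically weakly mixing. Indeed, since $\check H^1(X)=0$, an eigenfunction with values in $\R/\Z$ lifts to a map $F\colon X\to\R$. By connectedness, $F\circ h-F$ is constant, and the constant is zero because $F$ is bounded. Thus $F$ is constant by minimality. A minimal homeomorphism without nonconstant continuous eigenfunctions is weakly mixing \cite{KR}.
\end{rem}

The bound in Theorem~\ref{thm:shape} is sharp when $W$ is a point. In general, the extra dimension comes from the product $Y\times W$, and we do not know whether it is needed.

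\begin{que}
Does every continuum of dimension $n\geq1$ have the shape of an $n$-dimensional continuum with a minimal homeomorphism?
\end{que}

Our argument also gives no control over the subcontinua of $X$, which suggests a second question.

\begin{que}
Is there a nondegenerate hereditarily indecomposable tree-like continuum with a minimal homeomorphism?
\end{que}

\begin{thebibliography}{99}

\bibitem{AK} D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem{Bellamy} D.~P. Bellamy, \emph{A tree-like continuum without the fixed-point property}, Houston J. Math. \textbf{6} (1980), 1--13.

\bibitem{Bing} R.~H. Bing, \emph{The elusive fixed point property}, Amer. Math. Monthly \textbf{76} (1969), 119--132.

\bibitem{CC} J.~H. Case and R.~E. Chamberlin, \emph{Characterizations of tree-like continua}, Pacific J. Math. \textbf{10} (1960), 73--84.

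\bibitem{DPS1} R.~J. Deeley, I.~F. Putnam and K.~R. Strung, \emph{Constructing minimal homeomorphisms on point-like spaces and a dynamical presentation of the Jiang--Su algebra}, J. Reine Angew. Math. \textbf{742} (2018), 241--261.

\bibitem{DPS2} R.~J. Deeley, I.~F. Putnam and K.~R. Strung, \emph{Minimal homeomorphisms and topological $K$-theory}, Groups Geom. Dyn. \textbf{17} (2023), 501--532.

\bibitem{DSS} M.~Dirb\'ak, \v{L}.~Snoha and V.~\v{S}pitalsk\'y, \emph{Minimal direct products}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2005.06969.

\bibitem{FH} A.~Fathi and M.~R. Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque \textbf{49} (1977), 37--59.

\bibitem{Hamilton} O.~H. Hamilton, \emph{A fixed point theorem for pseudo-arcs and certain other metric continua}, Proc. Amer. Math. Soc. \textbf{2} (1951), 173--174.

\bibitem{Hochman} M.~Hochman, \emph{Genericity in topological dynamics}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 125--165.

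\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Jewett} R.~I. Jewett, \emph{The prevalence of uniquely ergodic systems}, J. Math. Mech. \textbf{19} (1970), 717--729.

\bibitem{KKO} K.~Karasov\'a, M.~Kowalewski and P.~Oprocha, \emph{Every nondegenerate Peano continuum admits a pure mixing selfmap}, arXiv preprint, November 2025.

\bibitem{KR} H.~B. Keynes and J.~B. Robertson, \emph{Eigenvalue theorems in topological transformation groups}, Trans. Amer. Math. Soc. \textbf{139} (1969), 359--369.

\bibitem{KST} S.~Kolyada, \v{L}.~Snoha and S.~Trofimchuk, \emph{Minimal sets of fibre-preserving maps in graph bundles}, Math. Z. \textbf{278} (2014), 575--614.

\bibitem{Krieger} W.~Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem{Kulesza} J.~Kulesza, \emph{Zero-dimensional covers of finite dimensional dynamical systems}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 939--950.

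\bibitem{Lin} E.~Lindenstrauss, \emph{Lowering topological entropy}, J. Anal. Math. \textbf{67} (1995), 231--267.

\bibitem{Manka} R.~Ma\'nka, \emph{Association and fixed points}, Fund. Math. \textbf{91} (1976), 105--121.

\bibitem{MS} S.~Marde\v{s}i\'c and J.~Segal, \emph{Shape Theory}, North-Holland, 1982.

\bibitem{Minc} P.~Minc, \emph{A periodic point free homeomorphism of a tree-like continuum}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1487--1519.

\bibitem{Nadler} S.~B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\end{thebibliography}
\end{document}
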